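# Strange attractors at the border of criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medvedev and Yoo proposed that conductance-based neuron models become chaotic where an Andronov–Hopf bifurcation (AHB) changes from supercritical to subcritical. Their argument uses a numerically computed unimodal return map and an assumption of mixing. We prove this route to chaos for models in which inactivation supplies a weak feedback on the time scale of the subthreshold oscillations. In the canard boundary layer, the Poincaré map converges with all derivatives to $u\mapsto u\pm(\kappa-\ln u)$, independently of the model. For one sign we obtain period doubling, strange attractors with Sinai–Ruelle–Bowen (SRB) measures, and a window of escape to spiking. For the other sign the layer contains no chaos. An explicit coefficient decides which case occurs at the border. We also derive the geometric law for the number of small oscillations before a spike, with no assumption of mixing.

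**Small oscillations of the membrane potential often become irregular shortly before a model neuron starts to fire. Simulations have linked this to a change in the type of the bifurcation that creates the oscillations. For a class of Hodgkin–Huxley type equations, we derive the rule that takes each oscillation to the next. The rule shows when the oscillations are chaotic, at which currents this happens, and how long one must wait for a spike.**

## 1. Introduction

Near an AHB, models of excitable membranes can produce irregular subthreshold and mixed-mode oscillations [4]. Medvedev and Yoo [1, 2] explained this by a one-dimensional return map. It is almost linear for small amplitudes and unimodal in a boundary layer formed by canards. Near the border between super- and subcritical AHB, the map undergoes period doubling, becomes chaotic, and develops a window through which trajectories leave to spike. Assuming mixing and using [3], they predicted a geometric law for the number of small oscillations. Close to the transition, its mean should scale as the inverse square root of the distance to it. The unimodality and the chaos were supported by formal and numerical arguments. The rigorous description of the boundary layer was left open.

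Canard cycles near a singular AHB are understood in the plane [5]. Kristiansen [6] constructed them in systems with two slow variables, and noted that the period doubling seen in simulations [7, 8] had not been studied rigorously. Return maps with a logarithmic edge have been observed numerically in a related model [9]. Proofs of chaos have relied on additional global structure, such as prescribed intersections of slow trajectories [10], periodic forcing [11], or a homoclinic connection [12]. We know of no earlier derivation of the boundary layer map of [1] with error estimates, and of no proof that its scenario produces a strange attractor.

The present paper gives both, under conditions on a few derivatives at a single point. Theorem 3 identifies the map. Theorem 4 establishes period doubling and strange attractors. Corollary 5 shows that the scenario holds at the border if the model with frozen inactivation is subcritical, and that the boundary layer is not chaotic if that model is supercritical. Theorem 6 gives the statistics. The conditions are checked for the Hodgkin–Huxley (HH) functions of [1] in the Appendix. The feedback must be weak, so the numerical parameter values of [1] are not covered.

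The rescaling and the first integral used below come from [5], and were applied to return maps with three time scales in [13]. Splitting a return into a passage along a separatrix and an excursion away from it is the idea of the separatrix map [14]. SRB measures are obtained from the theorem of Wang and Young [15].

## 2. The model

We consider

$$
\dot v=F(v,h,n)+I,\qquad
\dot h=\nu\,\frac{h_*+\gamma\,(h_\infty(v)-h_*)-h}{\tau_h(v)},\qquad
\dot n=\epsilon\,\frac{n_\infty(v)-n}{\tau_n(v)}. \tag{1}
$$

All functions are $C^\infty$, and $\tau_h,\tau_n>0$. The gain $\gamma$ scales the slope of the inactivation curve. The model of [1] has $\gamma=1$, $\nu=1/\bar\tau_h$ and $\epsilon=1/\bar\tau_n$.

We assume that there is a voltage $v_*$ such that, at $(v_*,h_*,n_*)=(v_*,h_\infty(v_*),n_\infty(v_*))$,

$$
F_v=0,\quad F_{vv}\neq0,\quad F_nn_\infty'<0,\quad F_{vv}+F_{vn}n_\infty'\ne0,\quad F_hh_\infty'\neq0. \tag{H}
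$$

Thus, at $I_*=-F(v_*,h_*,n_*)$, the equilibrium crosses a nondegenerate fold of the voltage nullcline. Functions written without arguments are evaluated at this point. Define

$$
\delta=\Big(\frac{-\epsilon F_nn'_\infty}{\tau_n}\Big)^{1/2},\quad
k=\frac{\nu}{\delta\tau_h},\quad
\eta=-\frac{\gamma kF_hh_\infty'}{\delta},\quad
\mu=-\frac{F_{vv}+F_{vn}n_\infty'}{F_nn_\infty'}\,\frac{I-I_*}{\delta\eta}.
$$

Here $\delta$ is the frequency of small oscillations, $k$ is the relative rate of inactivation, and $\eta$ is the strength of the feedback. The feedback is negative when $\eta>0$, as it is for sodium inactivation. We fix any $C>1$ and work in the regime

$$
C^{-1}\le k\le C,\qquad 0<\delta\le C|\eta|,\qquad \eta\to0, \tag{2}
$$

with $\mu$ bounded. All estimates are uniform in $k$ and in $\theta=\delta/\eta$.

Use $\delta t$ as the new time, and set

$$
v-v_*=\frac{\delta X}{F_{vv}}+\frac{F_{vn}(I-I_*)}{F_{vv}F_n},\qquad
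n-n_*=-\frac{\delta^2Y}{F_{vv}F_n}-\frac{I-I_*}{F_n},\qquad
h-h_*=-\frac{\eta\delta^2Z}{F_{vv}F_h}.
$$

Taylor expansion of (1) gives

$$
\begin{aligned}
\dot X&=\tfrac12X^2-Y-\eta Z+\delta(a_1X^3+a_2XY)+\eta^2R,\\
\dot Y&=X-\eta\mu+\delta(a_3X^2+a_4Y)+\eta^2R,\\
\dot Z&=X-kZ+\eta R,
\end{aligned} \tag{3}
$$

where

$$
a_1=\frac{F_{vvv}}{6F_{vv}^2},\quad
a_2=-\frac{F_{vn}}{F_{vv}F_n},\quad
a_3=\frac{n_\infty''/n_\infty'-2\tau_n'/\tau_n}{2F_{vv}},\quad
a_4=\frac1{F_nn_\infty'}.
$$

The letter $R$ denotes a smooth function of the phase variables and of $(\mu,k,\theta,\eta)$, different at each occurrence. Each derivative of $R$ has a uniform polynomial bound in the phase variables while $(v,h,n)$ stays near $(v_*,h_*,n_*)$. Put

$$
A=3a_1+\tfrac12a_2-a_3-\tfrac12a_4,\qquad
\Lambda(k)=\frac{k(k^2+2)}{(k^2+1)^2(k^2+4)}\in(0,1).
$$

Up to a positive factor, $A$ is the criticality coefficient of [5] for the planar model with $h$ frozen.

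**Proposition 1.** *The equilibrium of (3) near the origin has eigenvalues $-k+O(\eta)$ and $\alpha\pm i\beta$, where $\beta=1+O(\eta)$ and*

$$
\alpha=\frac\eta2\Big(\mu+\theta a_4-\frac{k}{1+k^2}\Big)+O(\eta^2). \tag{4}
$$

*At the AHB, the coefficient $\ell$ in the radial normal form $\dot\varrho=\ell\varrho^3+\dots$, with $\varrho$ the amplitude of $X$, is*

$$
\ell=\tfrac18\big(\delta A-\eta\Lambda(k)\big)+O(\eta^2). \tag{5}
$$

*Proof.* Near $\lambda=i$ the characteristic equation is $\lambda-\eta\mu+(\lambda-\delta a_4)^{-1}+\eta(\lambda+k)^{-1}=O(\eta^2)$. This gives (4).

The coefficient $\ell$ depends smoothly on the 3-jet of the vector field. It vanishes at $\eta=\delta=0$, when the $(X,Y)$ system has a center, whatever the perturbation of the $Z$ equation. To first order we may therefore add the contributions of the $\delta$ terms and of the feedback.

For the $\delta$ terms, use $X+\delta a_4(1+Y)$ in place of $X$. At the AHB this removes $a_4$ and replaces $a_2$ by $a_2-a_4$. The planar formula [17, (3.4.11)] then gives $16\ell=\delta(6a_1+a_2-a_4-2a_3)=2\delta A$.

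For the feedback, the oscillating part of $x=X-\eta\mu$ satisfies

$$
L(d/dt)\,x=x^2/2,\qquad L(\lambda)=\lambda-\eta\mu+\lambda^{-1}+\eta(\lambda+k)^{-1}.
$$

The mean of $x^2/2$ is absorbed by $Y$. If $x=ae^{i\beta t}+\bar ae^{-i\beta t}+\dots$, the second harmonic has coefficient $a^2/(2L(2i\beta))$. Hence $\dot a=a|a|^2/(2D)$ to cubic order, where $D=L'(i\beta)L(2i\beta)=3i+O(\eta)$. Up to $O(\eta^2)$,

$$
\operatorname{Re}D=2\operatorname{Re}L(2i\beta)-\tfrac32\operatorname{Im}L'(i\beta)
=-\frac{6\eta k}{(k^2+1)(k^2+4)}-\frac{3\eta k}{(k^2+1)^2}=-9\eta\Lambda .
$$

Since $\varrho=2|a|$, this contributes $-\eta\Lambda/8$ to $\ell$. ∎

## 3. The Poincaré map

We first straighten the canard. The operator $\Pi\mapsto\Pi'-X\Pi$ maps the polynomials onto the polynomials of zero mean with respect to the standard Gaussian. The polynomial

$$
G(X)=a_3X^2-a_1X^4+(a_4-a_2X^2)(\tfrac12X^2-1)
$$

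has mean $-A-a_4$. Choose a polynomial $\Pi$ with $\Pi'-X\Pi=G+A+a_4$, and set

$$
p=Y+\eta Z-\tfrac12X^2+1-\delta\Pi(X),\qquad z=k^{-1}-X+kZ,\qquad m=k^{-1}-\mu-\theta(A+a_4).
$$

Substitution in (3) yields

$$
\dot X=1-p+\eta R,\qquad
\dot p=p(X+\eta R)+\eta(m-z+\eta R),\qquad
\dot z=p-kz+\eta R. \tag{6}
$$

At $\eta=0$ the line $p=0$ in the $(X,p)$ plane is the canard. The half-plane $p>0$ is filled with the closed level curves of $E=\frac12X^2+p-\ln p$. On the curve of level $E>1$, let $\vartheta(E)$ be half the period, and put $t=0$ at the maximum of $p$. Define

$$
W(E)=e^{-k\vartheta}\int_{-\vartheta}^{\vartheta}e^{kt}p(t)\,dt .
$$

This is the trace that one excursion leaves in $z$ by the middle of the next passage along the canard.

**Lemma 2.** *Let $r=\sqrt{2(E-1)}\to\infty$. Then*

$$
\vartheta=r+O(r^{-1}\ln r),\qquad \ln W=-kr+\ln 2r+O(r^{-1}\ln r),
$$

*and the remainders keep their order under repeated application of $r\partial_r$. Consequently*

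$$
W'=-\frac kr\,W\,(1+O(r^{-1})),\qquad W^{(j)}/W'=O(r^{-1})\quad(j\ge2). \tag{7}
$$

*Proof.* Define $\xi$ by $p-\ln p=1+\xi^2/2$, with the sign of $p-1$. The orbit is the circle $\xi=r\cos\varphi$, $X=-r\sin\varphi$. On it, $dt=a(\xi)\,d\varphi$, where $a=d\ln p/d\xi=\xi/(p-1)$. Write $\xi_\pm=\max(\pm\xi,0)$ and $a=\xi_-+b$. Then $pa=\xi_++b$.

We have $p\sim\xi^2/2$ as $\xi\to+\infty$, and $p\le e^{-\xi^2/2}$ for $\xi<0$. Also $\xi\partial_\xi p=\xi^2p/(p-1)$. By induction, $(\xi\partial_\xi)^jb$ is $O((1+\xi)^{-1})$ for $\xi\ge0$, and is bounded by a polynomial times $e^{-\xi^2/2}$ for $\xi\le0$. On functions of $\xi=r\cos\varphi$, the operator $r\partial_r$ acts as $\xi\partial_\xi$. So the following estimates all survive its application.

Integration of $a$ gives

$$
t(\varphi)=r\int_0^\varphi(\cos\psi)_-\,d\psi+O(r^{-1}\ln r),\qquad 0\le\varphi\le\pi .
$$

Taking $\varphi=\pi$ gives $\vartheta$. Next,

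$$
e^{k\vartheta}W=2\int_0^\pi\cosh(kt(\varphi))\,\big(\xi_++b(\xi)\big)\,d\varphi .
$$

On $[0,\pi/2]$ we have $t=O(r^{-1}\ln r)$, so this part equals $2r+O(1)$. On $[\pi/2,\pi]$ we have $t=r(1-\sin\varphi)+o(1)\le|\xi|+o(1)$, so the Gaussian decay of $b$ makes this part $O(1)$. This gives $\ln W$. Formula (7) follows from $\partial_E=r^{-1}\partial_r$. ∎

We now introduce the section and its coordinates. Put

$$
\sigma=\operatorname{sgn}\eta,\qquad T=\sqrt{2\ln(1/|\eta|)},\qquad X_0=T/\sqrt2,\qquad \Sigma=\{X=-X_0,\ |p|<\tfrac12\}.
$$

Then $e^{-X_0^2/2}=|\eta|^{1/2}$. Let

$$
Q=|\eta|^{-1}pe^{-X^2/2},\qquad w=ze^{kX}.
$$

By Lemma 2 and the intermediate value theorem, there is an $E_0$, with $\sqrt{2E_0}=T+O(1)$, such that

$$
e^{-E_0}=|\eta|Q_0,\qquad\text{where}\quad Q_0=\sqrt{2\pi}\,e^{k^2/2}w_0,\quad w_0=|W'(E_0)| .
$$

Both $Q_0$ and $w_0$ are of exact order $e^{-kT}$. Define coordinates $(u,\zeta)$ on the part of $\Sigma$ where $p>0$, and a parameter $\kappa$, by

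$$
Q=Q_0u,\qquad w=W(E_0-\ln u)-\sigma w_0\zeta,\qquad m=e^{k^2/2}\big(W(E_0)+\kappa w_0\big). \tag{8}
$$

For fixed $\epsilon,\nu,\gamma$, the parameter $\kappa$ is an affine function of $I$. Small values of $u$ correspond to large amplitudes. We say that a trajectory *spikes* when $F_{vv}(v-v_*)$ reaches a small positive constant, fixed independently of $\eta$ in the proof below.

**Theorem 3.** *Assume (H) and (2), and let*

$$
f_\kappa(u)=u+\sigma(\kappa-\ln u).
$$

*Let $\mathcal K$ be a compact set of triples $(u,\zeta,\kappa)$ with $u>0$. For small $|\eta|$ the following holds.*

*(a) If $f_\kappa(u)+\zeta>0$ on $\mathcal K$, then the first-return map $P$ of $\Sigma$ is defined near $\mathcal K$, and*

$$
P(u,\zeta)=\big(f_\kappa(u)+\zeta,\ 0\big)+O(1/T)
$$

*in $C^j$ with respect to $(u,\zeta,\kappa)$, for every $j$. During the return, $|v-v_*|=O(\delta T)$.*

*(b) If $f_\kappa(u)+\zeta<0$ on $\mathcal K$, then the trajectory spikes before returning to $\Sigma$.*

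*Proof.* Write $O_*(|\eta|^a)$ for a function that, together with each derivative, is bounded by $|\eta|^ae^{MT}$. The constant $M$ may depend on the order of the derivative but not on $\eta$. Since $|\eta|^{1/2}=e^{-T^2/4}$, an $O_*(|\eta|^{1/2})$ error is negligible on all the scales in (8).

We use the following form of Gronwall's inequality. Follow solutions of $\dot y=V$ for a time $O(T)$. Suppose that $V=O_*(1)$ in the unit tube about each solution, and that the supremum of $\|DV\|$ across the tube has time integral $O(T)$. Then the solution operator is $O_*(1)$. Moreover, a change of $V$ by $O_*(|\eta|^{1/2})$ changes that operator by $O_*(|\eta|^{1/2})$. Indeed, the Gronwall factor is $e^{O(T)}$. Every higher variational equation has the same linear part, with a forcing that is polynomial in lower derivatives, so the claim follows by induction. The parameter $m$ is treated as an extra variable.

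*Step 1: passage along the canard.* For $|X|\le X_0$ and bounded $Q$, we have $p=|\eta|e^{X^2/2}Q=O_*(|\eta|^{1/2})$. With $X$ as the independent variable, (6) becomes

$$
\frac{dQ}{dX}=\sigma e^{-X^2/2}(m-z)+O_*(|\eta|^{1/2}),\qquad
\frac{dz}{dX}=-kz+O_*(|\eta|^{1/2}).
$$

The principal part has a bounded Lipschitz constant, and along its solutions $z=we^{-kX}$ with $w$ constant. The Gaussian tails beyond $\pm X_0$ contribute $O_*(|\eta|^{1/2})$. So at $X=X_0$, up to errors of that order, $w$ is unchanged and $Q$ equals

$$
Q_1=Q+\sigma\sqrt{2\pi}\,\big(m-e^{k^2/2}w\big).
$$

By (7), $W(E_0-\ln u)-W(E_0)=w_0(\ln u+O(1/T))$ in every $C^j$. Substituting (8), we find

$$
u_1:=Q_1/Q_0=f_\kappa(u)+\zeta+O(1/T). \tag{9}
$$

*Step 2: the excursion.* In case (a), $u_1$ is bounded below by a positive constant. At $X=X_0$ we have $p\approx|\eta|^{1/2}Q_0u_1$. With $q=\ln p$, system (6) is a perturbation of

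$$
\dot X=1-e^q,\qquad \dot q=X,\qquad \dot z=e^q-kz. \tag{10}
$$

Follow the solution of (10) until it reaches $\Sigma$. Its level is $E_1=E_0-\ln u_1+O_*(|\eta|^{1/2})$, and $|X|=O(T)$ along it. On this arc $p$ never falls below its initial value. The largest perturbation, $\eta(m-z)e^{-q}$ in the $q$ equation, is therefore $O_*(|\eta|^{1/2})$.

In the unit tube, $\|DV\|=O(1+p)$. Over a full period, $\oint(1-p)\,dt=\oint dX=0$, so $\oint(1+p)\,dt=4\vartheta=O(T)$. Thus the Gronwall estimate applies. It also applies to the hitting time of $\Sigma$, where $\dot X$ is close to $1$. The earlier crossing of $X=-X_0$ has $p>1$ and does not lie in $\Sigma$.

The $(X,q)$ system in (10) is reversible under $(X,t)\mapsto(-X,-t)$. So the reference solution reaches $\Sigma$ with the value of $p$ it had at $X=X_0$, and hence with the same $Q$. The arc occupies a time interval $[-t_1,t_1]$, where

$$
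t_1=\vartheta(E_1)-\int_0^{X_0}\frac{dX}{1-p}=\vartheta(E_1)-X_0+O_*(|\eta|^{1/2}).
$$

Variation of constants in the $z$ equation gives the new value of $w$:

$$
w_1=e^{-2k(t_1+X_0)}w+e^{-k(t_1+X_0)}\int_{-t_1}^{t_1}e^{kt}p\,dt
=e^{-2k\vartheta(E_1)}w+W(E_1)+O_*(|\eta|^{1/2}).
$$

Here we used that $p=O_*(|\eta|^{1/2})$ for $t_1\le|t|\le\vartheta$. By (8), the new value of $\zeta$ is

$$
-\sigma e^{-2k\vartheta(E_1)}\,w/w_0+O_*(|\eta|^{1/2}).
$$

By Lemma 2, this is $O(Te^{-2kT})$ in every $C^j$. Together with (9), this proves (a).

*Step 3: escape.* In case (b), $p<0$ at $X=X_0$. Put $q=\ln(-p)$. The reference system is now (10) with $e^q$ replaced by $-e^q$, so $X$ increases. Follow it to $X=3T$. Since $\int(1+|p|)\,dt\le3T$, the Gronwall estimate applies again. The reference system conserves $\frac12X^2+p-\ln|p|=\frac12T^2+O(T)$. At $X=3T$ we therefore have

$$
Y=\tfrac12T^2+O(T)<X^2/16,\qquad Z=O(T).
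$$

Now consider the region $3T-1\le X\le c/\delta$, $|Y|\le X^2/8$, $|Z|\le X^2$. Taylor's formula applied directly to (1) shows that there

$$
\dot X=\tfrac12X^2-Y+O\big((c+|\eta|)X^2\big),\qquad |\dot Y|+|\dot Z|=O(X^2).
$$

For a small fixed $c$, we get $\dot X\ge X^2/4$, and $dY/dX$ and $dZ/dX$ are bounded. So the trajectory stays in the region until $\delta X=c$. By then $F_{vv}(v-v_*)>c/2$, which we take as the spike threshold. ∎

The limit map has the features observed in [1] when $\sigma=1$. It is unimodal, has slope close to one for large $u$, and is strongly expanding near $u=0$. The parameter enters additively.

To find attractors we use the following result.

**Theorem (Wang and Young [15, §1]).** *Let $J$ be a compact interval and $\Phi_a:J\times[-1,1]\to J$ a $C^3$ family. Put $g_a=\Phi_a(\cdot,0)$. Suppose that at $a=a^*$:*

1. *$g_{a^*}$ belongs to the Misiurewicz class $\mathcal M$ of [15];*
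2. *for each critical point $c$, the $a$-derivative of the critical value differs from that of the continuation of $g_{a^*}(c)$ with fixed itinerary;*
3. *$\partial_2\Phi_{a^*}(c,0)\ne0$ for each critical point $c$.*

*Then every family of embeddings sufficiently $C^3$-close to $(\Phi_a,0)$ has an SRB measure for a set of $a$ of positive Lebesgue measure.*

A $C^3$ map $g:J\to\operatorname{int}J$ belongs to $\mathcal M$ if it has nondegenerate critical points, negative Schwarzian derivative, only repelling periodic orbits, and postcritical orbits bounded away from the critical set [16].

**Theorem 4.** *Assume (H) and (2), and let $|\eta|$ be sufficiently small. For $\eta>0$:*

*(a) For $\kappa$ in a given compact subset of $(-\ln2,\infty)$, there is an attracting subthreshold cycle. It undergoes a supercritical period doubling at $\kappa=-\ln2+o(1)$.*

*(b) For a set of $\kappa\in[-0.95,-0.93]$ of positive Lebesgue measure, $P$ has a trapping rectangle whose attractor carries an ergodic SRB measure with a positive Lyapunov exponent. This measure describes the asymptotic statistics of a positive-volume set of trajectories of (1), none of which spikes.*

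*(c) For fixed $\kappa>-1$, the point $(1,0)$ lies in a trapping rectangle. For fixed $\kappa<-1$, all trajectories starting near $(1,0)$ spike.*

*For $\eta<0$:*

*(d) For fixed $\kappa$, a given compact subset of $\{u>0,\ f_\kappa(u)+\zeta>0\}$ contains at most one complete orbit of $P$. That orbit is a saddle fixed point.*

*Proof.* Let $\eta>0$. In the coordinate $y=e^{-u}$, the map $f_\kappa$ becomes the Gompertz map $y\mapsto-e^{-\kappa}y\ln y$. Its Schwarzian derivative is

$$
-\frac{\ln y+5/2}{y^2(1+\ln y)^2},
$$

which is negative for $u<5/2$, $u\neq1$.

(a) The limit map has the fixed point $(e^\kappa,0)$, with multipliers $0$ and $1-e^{-\kappa}$. The second crosses $-1$ transversally at $\kappa=-\ln2$, where $u=1/2$. The negative Schwarzian makes this bifurcation nondegenerate and supercritical. It persists by Theorem 3.

(b) For $\kappa\in[-0.95,-0.93]$, the function $f_\kappa(u)+\zeta$ maps $[0.04,2.4]\times[-0.005,0.005]$ into $[0.045,2.34]$. So this rectangle is trapping for $P$, and $P$ embeds it, being a first-return map.

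The only critical point is $u=1$, and it is nondegenerate. Put $c_i=f_\kappa^i(1)$. To three decimals:

| $\kappa$ | $c_1$ | $c_2$ | $c_3$ | $e^\kappa$ |
|---|---|---|---|---|
| $-0.95$ | $0.050$ | $2.096$ | $0.406$ | $0.387$ |
| $-0.93$ | $0.070$ | $1.799$ | $0.282$ | $0.395$ |

Hence $c_3=e^\kappa$ at some intermediate $\kappa^*$. The critical orbit then lands on the fixed point, which is repelling.

At $\kappa^*$ every periodic orbit lies in the invariant interval $[c_1,c_2]$, since all orbits enter it. By Singer's theorem [18, Ch. II], a nonrepelling periodic orbit would attract the critical point or an endpoint of this interval. All three land on the repelling fixed point, so there is no such orbit. This proves condition 1 in the coordinate $y$.

Throughout the parameter interval,

$$
\frac{dc_2}{d\kappa}=2-\frac1{c_1}<-12,\qquad
\frac{dc_3}{d\kappa}=1+\Big(1-\frac1{c_2}\Big)\frac{dc_2}{d\kappa}<-4 .
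$$

The continuation $\hat c(\kappa)$ of the critical value is defined by $f_\kappa^2(\hat c)=e^\kappa$. At $\kappa^*$,

$$
(f_\kappa^2)'(c_1)\,\frac{d(c_1-\hat c)}{d\kappa}=\frac{d(c_3-e^\kappa)}{d\kappa}\ne0 .
$$

This is condition 2. Condition 3 holds because $\partial_\zeta(f_\kappa(u)+\zeta)=1$.

Theorem 3 and the Wang–Young theorem now give SRB measures. Since $P$ contracts area, the second Lyapunov exponent is negative. An ergodic component is then an SRB measure whose basin has positive area [19]. The trajectories through this basin fill a positive volume.

(c) The function $f_\kappa$ is convex with minimum $1+\kappa$. If $\kappa>-1$, it maps $[\underline u,\overline u]$ into its interior when $\underline u$ is small and $\overline u$ is then chosen large. Apply Theorem 3(a). If $\kappa<-1$, apply Theorem 3(b).

(d) Now $f_\kappa=u+\ln u-\kappa$ is concave, so we may enlarge the compact set to a convex one. On it, $f_\kappa'\ge1+c$ for some $c>0$. Let $d_u$ and $d_\zeta$ be the suprema, over all iterates, of the coordinate differences between two complete orbits. The mean value theorem and Theorem 3 give

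$$
d_\zeta\le o(1)(d_u+d_\zeta),\qquad (1+c)d_u\le d_u+d_\zeta+o(1)(d_u+d_\zeta).
$$

Hence $d_u=d_\zeta=0$. A complete orbit therefore equals its own shift, so it is a fixed point. Its multipliers are close to $0$ and $f_\kappa'>1$. ∎

We can now decide what happens at the border of criticality, $\ell=0$.

**Corollary 5.** *Let $A\ne0$ and $C>1/|A|$. For small $\delta$, the AHB changes type within the regime (2), and it does so at*

$$
\eta=\delta A/\Lambda(k)+O(\delta^2).
$$

*If $A>0$, then at every small border point there are strange attractors as in Theorem 4(b), for a positive-measure set of currents $I$. At these currents the equilibrium is a weakly unstable saddle-focus, with*

$$
\alpha=\frac\eta2\left(\frac{3k^2+4}{k(k^2+1)^2(k^2+4)}+o(1)\right)>0 .
$$

*If $A<0$, then Theorem 4(d) holds at the border, and the boundary layer contains no chaos.*

*Proof.* The location of the border and the change of sign follow from (5). Thus $\eta$ has the sign of $A$, and Theorem 4 applies. By (8), $m\to0$ for bounded $\kappa$. Formula (4) then gives

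$$
\alpha=\frac\eta2\Big(\frac1{k(1+k^2)}-\theta A+o(1)\Big).
$$

At the border, $\theta A=\Lambda(k)+o(1)$. ∎

## 4. The statistics of small oscillations

Let $\eta>0$ and $\kappa=-1-s$ with $s>0$ small, so that the window of escape is slightly open. Start a trajectory at $(u,0)\in\Sigma$. Let $u$ be random, with a $C^1$ density $\phi$ of compact support in $(0,\infty)$. Let $N$ count the visits to $\Sigma$, including the initial one, before the first spike. For the limit map $f=f_{-1-s}$, the corresponding quantity is $N_0=\min\{n\ge1:f^n(u)\le0\}$.

**Theorem 6.** *The map $f_{-1}$ has a unique invariant probability density $\rho$, and it is mixing. This density is positive and continuous at $u=1$. Put $\lambda_s=2\rho(1)\sqrt{2s}$. Then*

$$
\lim_{s\to0}\ \limsup_{\eta\to0}\ \sum_{n\ge1}\big|\mathbb P(N=n)-\lambda_s(1-\lambda_s)^{n-1}\big|=0 .
$$

*Moreover, $\mathbb EN_0\sim1/\lambda_s$ as $s\to0$.*

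Since $s$ is proportional to a difference of currents, this is the inverse square root law of [1], with a constant that does not depend on the model. The proof uses variation estimates of Lasota–Yorke type [20] and follows the perturbative approach to small holes in [21]. Related results for a fixed map with a shrinking hole are in [22]. Here the map moves with the hole and has an unbounded domain, so we argue directly.

*Proof.* Let $0\le s\le1$. The window $J_s=\{f\le0\}$ is an interval about $1$ of length $2\sqrt{2s}\,(1+o(1))$. Each of the two complementary intervals is mapped diffeomorphically onto $(0,\infty)$. On $L^1(0,\infty)$ define

$$
\mathcal L_s\phi(y)=\sum_{f(u)=y}\frac{\phi(u)}{|f'(u)|}=\mathcal L_0\phi(y+s).
$$

Below, $M$ denotes constants independent of $s$.

*Step 1: a variation estimate.* Put $\omega_s(u)=(u+s)^{-1/2}e^{-u/4}$ and $V_s(\phi)=\operatorname{Var}(\phi/\omega_s)$. On $\psi=\phi/\omega_s$, the operator acts by summing $g_s\psi$ over preimages, where $g_s=\omega_s/(|f'|\,\omega_s\circ f)$. Direct calculation gives

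$$
g_s^2=e^{-(1+s)/2}\,\frac{u}{u+s}\,\chi(u),\qquad
\chi(u)=\sqrt u\,\frac{u-1-\ln u}{(u-1)^2}=\int_0^1\frac{x\sqrt u\,dx}{1-x+xu}.
$$

Since $1-x+xu\ge2\sqrt{x(1-x)u}$, we have $\chi\le\pi/4$, and hence $g_s<0.7$. Both branches are onto, so

$$
V_s(\mathcal L_s\phi)\le0.7\,V_s(\phi)+\int|\psi|\,|g_s'|\,du .
$$

The function $\chi$ tends monotonically to zero at both ends of $(0,\infty)$. So outside a fixed compact interval, $g_s$ has variation less than $0.1$ for all $s$. On that interval, $|g_s'|\le M\omega_s$. Also $\sup|\psi|\le V_s(\phi)+M\|\phi\|_1$. Therefore

$$
V_s(\mathcal L_s\phi)\le0.8\,V_s(\phi)+M\|\phi\|_1. \tag{11}
$$

Consider the probability densities with $V_s\le B$ for some $s\in[0,1]$. They are dominated by a multiple of $\omega_0$, and have uniformly bounded variation on compact intervals. By Helly's theorem they form a precompact subset of $L^1$.

*Step 2: mixing at $s=0$.* By (11), the iterates of any probability density with $V_0<\infty$ eventually satisfy $V_0\le B$, for a universal $B$. Such a density has half its mass in a fixed compact interval. By the variation bound, it exceeds some $c>0$ on a subinterval of length $c$, where $c$ depends only on $B$.

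The $2^j$ monotonicity intervals of $f^j$ each have $\omega_0$-measure at most $0.7^j\int\omega_0$. So for a fixed large $j$, the subinterval contains one of them. After $j$ more iterates, the density is bounded below by

$$
\underline\phi=c\min_U|U'|>0,
$$

where $U$ runs over the inverse branches of $f^j$.

The lower-function theorem [20, Theorem 5.6.2] says that a Markov operator with such a common eventual lower bound, on a dense set of densities, has a unique invariant density, which attracts every density in $L^1$. This gives $\rho\ge\underline\phi$ and the mixing. Since $\mathcal L_0$ is a contraction, the convergence is uniform on precompact sets.

*Step 3: the escape probabilities.* Put

$$
\phi_n=\frac{\mathcal L_s^n\phi}{\|\mathcal L_s^n\phi\|_1},\qquad
\pi_n=\int_{J_s}\phi_n=\mathbb P(N_0=n+1\mid N_0>n).
$$

We have $\pi_n\le M\sqrt s\,(V_s(\phi_n)+1)$ and $\phi_{n+1}=\mathcal L_s\phi_n/(1-\pi_n)$. Induction with (11) gives a constant $B'$ such that, for all $n$ and all small $s$,

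$$
V_s(\phi_n)\le B',\qquad \pi_n=O(\sqrt s).
$$

By continuity of translations, $\mathcal L_s^j\to\mathcal L_0^j$ strongly, and hence uniformly on precompact sets. Write $\phi_n=(1+O(j\sqrt s))\,\mathcal L_s^j\phi_{n-j}$, and take first $j$ large and then $s$ small. Step 2 shows that $\|\phi_n-\rho\|_1\to0$ as $n\to\infty$ and $s\to0$ jointly.

The same representation controls $\phi_n$ near $1$. Let $l\le1/2$. The $2^j$ preimages of $[1-l,1+l]$ are disjoint. The corresponding products of weights are at most $0.7^j$, and are smooth uniformly in $s$. Hence, for $n\ge j$ and small $s$, the oscillation of $\phi_n$ on this interval is at most $M\,0.7^j+M_jl$. The same bound holds for $\rho$, which is therefore continuous at $1$. Combining this with the $L^1$ convergence, we obtain

$$
\pi_n/\lambda_s\to1\qquad(n\to\infty,\ s\to0).
$$

Now $\mathbb P(N_0=n+1)=\pi_n\prod_{i<n}(1-\pi_i)$, and any fixed number of initial factors tend to $1$. So the law of $N_0$ approaches the geometric law in total variation, and $\mathbb EN_0\sim1/\lambda_s$.

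*Step 4: return to the flow.* Fix a small $s$. For almost every $u$, we have $N_0<\infty$ and $f^{N_0}(u)<0$. Finitely many applications of Theorem 3 give $N=N_0$ for all small $\eta$. By dominated convergence, $\mathbb P(N\ne N_0)\to0$ as $\eta\to0$. ∎

## 5. Discussion

In the regime (2), the route to chaos proposed in [1] is governed by the single map $u\mapsto u+\kappa-\ln u$. The logarithm has a simple origin. The closer a trajectory passes to the canard, the longer the next passage lasts, and the less of the preceding excursion the gate remembers. The memory changes by an amount proportional to the logarithm of the distance from the canard, and it shifts the next passage.

The results also refine the role of the border. Chaos in the layer is decided by the sign of the feedback, and occurs on both sides of $\ell=0$. The border is chaotic in the HH case because the AHB with frozen inactivation is subcritical, and a negative feedback is needed to reverse it. At the border, a unit interval of $\kappa$ corresponds to a range of currents of order $\epsilon\,e^{-k\sqrt{\ln(1/\epsilon)}}$. This is far wider than the exponentially narrow canard explosion of the planar model.

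Three limitations remain. First, the gain $\gamma$ is small, so the simulations of [1] at $\gamma=1$ lie outside the theorems. Second, we follow trajectories only until their first spike. The statistics of successive interspike intervals depend on a global return about which (H) says nothing. Third, Theorem 6 takes $\eta\to0$ before $s\to0$, and does not address the second scaling range, with exponent $-1$, reported in [1].

## Appendix. The Hodgkin–Huxley functions

We verify (H) and $A>0$ for the functions of [1], with unit capacitance:

$$
F=120\,h\,m_\infty^3(115-v)-36n^4(v+12)-0.3(v-10.599).
$$

For each gate $x$, we have $x_\infty=\alpha_x/(\alpha_x+\beta_x)$ and $\tau_x=1/(\alpha_x+\beta_x)$, with

$$
\alpha_m=\frac{0.1(25-v)}{e^{(25-v)/10}-1},\qquad
\alpha_n=\frac{0.01(10-v)}{e^{(10-v)/10}-1},\qquad
\alpha_h=0.07e^{(8-v)/20},
$$

$$
\beta_m=4e^{-v/18},\qquad \beta_n=0.125e^{-v/80},\qquad \beta_h=\frac1{e^{(38-v)/10}+1}.
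$$

Let $\Psi(x)=(1-e^{-x})^{-1}-x^{-1}$. This is the mean of the law on $[0,1]$ with density proportional to $e^{xy}$. Its first two derivatives are the variance and the third central moment, so $0<\Psi'\le1/4$ and $|\Psi''|\le1/4$. For $x=m,n$ we have $x_\infty'=x_\infty(1-x_\infty)L_x$, where

$$
L_m=\tfrac1{18}+\tfrac1{10}\Psi\big(\tfrac{25-v}{10}\big),\qquad
L_n=\tfrac1{80}+\tfrac1{10}\Psi\big(\tfrac{10-v}{10}\big).
$$

Put $S=m_\infty^3(115-v)$ and $d=S'/S=3(1-m_\infty)L_m-(115-v)^{-1}$. On the curve of equilibria, $F_v=120h_\infty Sd-36n_\infty^4-0.3$. The formulas give:

| $v$ | $m_\infty$ | $h_\infty$ | $n_\infty$ | $d$ | $F_v$ |
|---|---|---|---|---|---|
| $0$ | $0.05293$ | $0.8268$ | $0.3177$ | $0.3450$ | $-0.083$ |
| $1$ | $0.05952$ | $0.8046$ | $0.3331$ | $0.3407$ | $0.047$ |

Hence $F_v=0$ at some $v_*\in(0,1)$. On $[0,1]$, monotonicity gives

$$
0.052\le m_\infty\le0.060,\quad 0.123\le L_m\le0.125,\quad 0.317\le n_\infty\le0.334,\quad L_n\le0.071.
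$$

Also $-0.0025\le L_m'<0$, $|L_m''|\le0.00025$ and $L_n'<0$. Differentiating $d$, we obtain

$$
0.338\le d\le0.347,\qquad -0.01\le d'<0,\qquad |d''|\le0.002 .
$$

Thus $S''/S=d^2+d'\in[0.104,0.121]$, and $S'''/S=d^3+3dd'+d''>0.026$. At $v_*$,

$$
F_{vv}=(36n_*^4+0.3)\,\frac{d^2+d'}{d}>0.29\cdot36n_*^4,\qquad
|F_{vn}n_\infty'|=36n_*^4\cdot4(1-n_*)L_n<0.2\cdot36n_*^4 .
$$

The inequalities $F_nn_\infty'<0$ and $F_hh_\infty'<0$ are immediate. So (H) holds, and $\gamma>0$ gives $\eta>0$. Finally,

$$
2AF_{vv}=\frac{F_{vvv}}{F_{vv}}-\frac1{v_*+12}-\Big(\frac{n_\infty''}{n_\infty'}-\frac{2\tau_n'}{\tau_n}\Big)+\frac{F_{vv}}{|F_nn_\infty'|}.
$$

The first term exceeds $0.21$, and $1/(v_*+12)<0.084$. The bracket is at most $(1-2n_*)L_n+2n_*(L_n-\frac1{80})<0.07$. The last term is positive. Hence $A>0$, and the chaotic case of Corollary 5 applies.

## References

1. G. S. Medvedev and Y. Yoo, Chaos at the border of criticality, *Chaos* 18 (2008); arXiv:0706.4472.
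2. G. S. Medvedev and Y. Yoo, Multimodal oscillations in systems with strong contraction, *Physica D* 228 (2007).
3. G. S. Medvedev, Transition to bursting via deterministic chaos, *Phys. Rev. Lett.* 97 (2006).
4. S. Doi and S. Kumagai, Generation of very slow neuronal rhythms and chaos near the Hopf bifurcation in single neuron models, *J. Comput. Neurosci.* 19 (2005).
5. M. Krupa and P. Szmolyan, Relaxation oscillation and canard explosion, *J. Differential Equations* 174 (2001).
6. K. U. Kristiansen, The dud canard: existence of strong canard cycles in $\mathbb R^3$, arXiv:2207.00875.
7. J. Guckenheimer and P. Meerkamp, Unfoldings of singular Hopf bifurcation, arXiv:1107.3185.
8. M. Zaks, On chaotic subthreshold oscillations in a simple neuronal model, *Math. Model. Nat. Phenom.* 6 (2011).
9. M. Ciszak, S. Balle, O. Piro and F. Marino, Intermittent chaotic spiking in the van der Pol–FitzHugh–Nagumo system with inertia, arXiv:2210.00872.
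10. A. V. Pokrovskii, A. A. Pokrovskiy and A. Zhezherun, Topological methods in analysis of periodic and chaotic canard-type trajectories, arXiv:0805.0368.
11. J. Guckenheimer, M. Wechselberger and L.-S. Young, Chaotic attractors of relaxation oscillators, *Nonlinearity* 19 (2006).
12. A. A. P. Rodrigues, The Bosch and Simó conjecture on the Shilnikov–Hopf bifurcation, arXiv:2608.13021.
13. M. Krupa, N. Popović and N. Kopell, Mixed-mode oscillations in three time-scale systems: a prototypical example, *SIAM J. Appl. Dyn. Syst.* 7 (2008).
14. B. V. Chirikov, A universal instability of many-dimensional oscillator systems, *Phys. Rep.* 52 (1979).
15. Q. Wang and L.-S. Young, Toward a theory of rank one attractors, *Ann. of Math.* 167 (2008).
16. Q. Wang and L.-S. Young, Nonuniformly expanding 1D maps, *Comm. Math. Phys.* 264 (2006).
17. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, 1983.
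18. W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
19. C. Pugh and M. Shub, Ergodic attractors, *Trans. Amer. Math. Soc.* 312 (1989).
20. A. Lasota and M. C. Mackey, *Chaos, Fractals, and Noise*, 2nd ed., Springer, 1994.
21. G. Keller and C. Liverani, Rare events, escape rates and quasistationarity: some exact formulae, *J. Stat. Phys.* 135 (2009).
22. M. Demers and M. Todd, Asymptotic escape rates and limiting distributions for multimodal maps, arXiv:1905.05457.
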